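\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\defect}{\mathrm{def}}

\begin{document}

\title[Small triangle groups are not systolic]{A short proof that the triangle groups $(2,4,5)$ and $(2,5,5)$ are not systolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karrer, Schwer and Struyve showed that the triangle groups $(2,4,5)$ and $(2,5,5)$ stabilize a simplex whenever they act on a systolic complex, so that neither group is systolic. We give a short proof, which also covers $(2,4,4)$. It applies Euler's formula to a minimal triangulated disc whose vertices are labelled by simplices.
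\end{abstract}

\maketitle

\section{Introduction}

Systolic complexes are simplicial analogues of nonpositively curved spaces. They were brought into group theory by Januszkiewicz and \'Swi\k{a}tkowski \cite{JS} and by Haglund \cite{Haglund}, and appear as bridged complexes in earlier work of Chepoi \cite{Chepoi}. A group acting geometrically on such a complex is called \emph{systolic}.

Przytycki and Schwer \cite{PS} proved that all triangle groups other than $(2,4,4)$, $(2,4,5)$ and $(2,5,5)$ are systolic, and that $(2,4,4)$ is not. Wilks \cite{Wilks} ruled out $(2,4,5)$. Independently, Karrer, Schwer and Struyve \cite{KSS} ruled out both $(2,4,5)$ and $(2,5,5)$. Each of these two papers relies on a long case analysis.

\subsection{Main results and key ideas}

We give a short proof of the main result of \cite{KSS}.

\begin{thm}\label{thm:nonsystolic}
Neither of the triangle groups $(2,4,5)$ and $(2,5,5)$ is systolic.
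\end{thm}

As in \cite{KSS}, it comes from a fixed point theorem. Our argument only needs upper bounds on the exponents, so it includes the group $(2,4,4)$.

\begin{thm}\label{thm:fixed}
Let $2\le j,k\le 5$ and let
\[
\Gamma=\langle\, r,s,t \mid r^2,\ s^2,\ t^2,\ (rs)^2,\ (st)^j,\ (rt)^k\,\rangle
\]
act simplicially on a systolic complex $X$. Then $\Gamma$ stabilizes a simplex of $X$, and hence fixes a point of its geometric realization.
\end{thm}

The action need not be proper or cocompact, and $X$ need not be locally finite.

We keep the overall plan of \cite{KSS}, which is to fill a triangle with sides in the invariance sets of $r$, $s$ and $t$ and to count curvature. The change is in the filling. Its sides are not required to be geodesics, and its vertices are labelled by \emph{simplices} of $X$. A label $a$ can then be enlarged to the $u$-invariant label $a\cup ua$ whenever its neighbors permit. We minimize the number of vertices and then maximize the number of invariant labels along the sides. After a correction term, the curvature of such a filling is nonpositive at each single vertex. Thus two local estimates, Lemmas~\ref{lem:sides} and~\ref{lem:corners}, take the place of Sections~5--7 of \cite{KSS}. We need no sums of defects along geodesics, no sequences of edge-swaps, and no separate treatment of small surfaces.

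No result of \cite{KSS} or \cite{Wilks} is assumed. The only facts we quote about systolic complexes are the three standard ones in Theorem~\ref{thm:known}. Statements that we take from those two papers and reprove are listed in Remark~\ref{rem:compare}.

\subsection{Strategy of proof}

For a generator $u$, let $X_u$ consist of the faces of the $u$-invariant simplices. We first show that $\Gamma$ stabilizes a simplex if $X_r\cap X_s\cap X_t\neq\emptyset$. If this intersection is empty, we take a minimal filling as above and assign a defect to each of its vertices. The defects add up to zero by Euler's formula. Inspecting the vertices of degree at most five shows that no defect is positive, and that the defect is negative at the corner of the commuting generators $r$ and $s$. This is a contradiction.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:inv} treats invariance sets. The minimal filling is constructed in Section~\ref{sec:diagram}, its defects are estimated in Section~\ref{sec:defects}, and the theorems are deduced in Section~\ref{sec:proof}. Throughout, $\Gamma$ and $X$ are as in Theorem~\ref{thm:fixed}, and $u,w$ denote distinct elements of $\{r,s,t\}$.

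\section{Preliminaries}\label{sec:prelim}

\subsection{Systolicity}

We regard a simplex as a nonempty finite set of vertices, and a vertex as a simplex. A complex is \emph{flag} if every nonempty set of pairwise adjacent vertices is a simplex. It is \emph{$6$-large} if it is flag and each cycle of length $4$ or $5$ has a diagonal. It is \emph{systolic} if it is connected and simply connected and has $6$-large vertex links. Distances are measured in the $1$-skeleton.

These conventions exclude infinite cliques. That is implicit in the fixed point theorem, since an infinite group stabilizes no simplex in the complex of all its finite subsets.

\begin{thm}[Standard facts]\label{thm:known}
Let $Y$ be a systolic complex.
\begin{enumerate}
\item $Y$ is $6$-large \cite[Prop.~1.4]{JS}.
\item Let $\sigma$ and $a$ be simplices such that all vertices of $a$ have distance $n\geq1$ from $\sigma$. Then the vertices at distance $n-1$ from $\sigma$ that are adjacent to all vertices of $a$ form a (nonempty) simplex \cite[Cor.~7.5, Lemma~7.7]{JS}.
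\item If $Y$ is locally finite, then every finite group acting simplicially on $Y$ stabilizes a simplex \cite[Thm.~C]{CO}.
\end{enumerate}
\end{thm}

A covering argument removes the local finiteness from the last item.

\begin{lemma}[Finite groups]\label{lem:finite}
Every finite group $H$ acting simplicially on $X$ stabilizes a simplex.
\end{lemma}
\begin{proof}
Choose finite, connected, $H$-invariant full subcomplexes $K\subseteq L$ of $X$ such that all loops of $K$ contract in $L$. This is possible because $\pi_1(K)$ is finitely generated and $X$ is simply connected. The links of $L$ are full in $X$ and so $6$-large. Hence the universal cover $\tilde L$ is systolic and locally finite. It contains a copy $\tilde K$ of $K$, and each element of $H$ has a unique lift preserving $\tilde K$. So $H$ acts on $\tilde L$. Now project an invariant simplex of $\tilde L$ to $L$.
\end{proof}

\subsection{Joined simplices}

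Two simplices $a,b$ of $X$ are \emph{joined}, written $a\sim b$, if $a\cup b$ is a simplex. They may overlap or coincide. As $X$ is flag, $a\sim b$ holds exactly when each vertex of $a$ is equal or adjacent to each vertex of $b$. For a simplex $c$, let $c_a$ be the set of vertices of $c$ joined to $a$.

A \emph{closed walk} is a cyclic sequence of simplices, each joined to the next. An \emph{apex} of a closed walk is a term joined to all terms. The next lemma is a form of Haglund's observation that the face complex of a $6$-large complex is $6$-large; see \cite{PS}. We will use its first part without further reference.

\begin{lemma}[Short closed walks]\label{lem:apex}\leavevmode
\begin{enumerate}
\item Every closed walk of length at most $5$ has an apex.
\item If $a\sim b$, then for every simplex $c$ one of $c_a$ and $c_b$ contains the other.
\end{enumerate}
\end{lemma}
\begin{proof}
Lengths up to $3$ are trivial. If $(a_0,a_1,a_2,a_3)$ has no apex, there are vertices $p_i\in a_i$ with $p_0\nsim p_2$ and $p_1\nsim p_3$. They form a $4$-cycle without a diagonal, which is impossible. This gives (2) as well, since for $p\in c_a\setminus c_b$ and $q\in c_b\setminus c_a$ the closed walk $(a,b,q,p)$ would have no apex.

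Now let $(a_0,\dots,a_4)$ be a closed walk, and suppose $a_i\nsim a_{i+2}$ for all $i$ modulo $5$. Put $c=a_{i+2}\cup a_{i+3}$. By (2) there is a vertex $p_i\in a_i$ with $c_{p_i}=c_{a_i}$. With these choices, $a_i\nsim a_{i+2}$ implies $p_i\nsim a_{i+2}$, which implies $p_i\nsim p_{i+2}$. So the $p_i$ form a $5$-cycle without a diagonal, which is impossible. We may therefore assume $a_0\sim a_2$. The closed walk $(a_0,a_2,a_3,a_4)$ gives $a_0\sim a_3$ or $a_2\sim a_4$, so $a_0$ or $a_2$ is an apex of the original walk.
\end{proof}

\subsection{Projections}

Fix a simplex $\sigma$. The \emph{height} of a simplex $a$ is the largest distance from a vertex of $a$ to $\sigma$. If $a$ has height $n\ge1$, let $\pi(a)$ be the set of vertices of height $n-1$ joined to $a$. Clearly $\pi(b)\subseteq\pi(a)$ if $a\subseteq b$ have equal height, and $\pi$ commutes with the automorphisms that stabilize $\sigma$.

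The set $\pi(a)$ is a simplex. If all vertices of $a$ have height $n$, this is Theorem~\ref{thm:known}(2). Otherwise $\pi(a)$ contains a vertex of $a$, and it lies in $\pi(p)$ for any $p\in a$ of height $n$.

\section{Invariance sets}\label{sec:inv}

\subsection{Involutions}

The \emph{invariance set} $X_u$ is the set of simplices $a$ with $a\sim ua$. It is the subcomplex formed by the faces of the $u$-invariant simplices.

\begin{lemma}[Reflecting joined simplices]\label{lem:square}
If $a,b\in X_u$ and $a\sim b$, then $a\sim ub$. In particular, if $a\in X_u$ and $c$ is a $u$-invariant simplex, then $c_a$ is $u$-invariant.
\end{lemma}
\begin{proof}
The closed walk $(a,b,ub,ua)$ gives $a\sim ub$ or $ua\sim b$, and these are equivalent.
\end{proof}

\begin{lemma}[Mirror lemma]\label{lem:mirror}
Let $a,b\in X_u$, and suppose that one of them is $u$-invariant. If $a\sim x\sim b$, then $a\sim b$ or $x\in X_u$.
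\end{lemma}
\begin{proof}
Say $ua=a$, and consider the closed walk $(a,x,b,ub,ux)$. If $x$ or $ux$ is an apex, then $x\in X_u$. Any other apex gives $a\sim b$ or, equivalently, $a\sim ub$.
\end{proof}

\begin{lemma}[Commuting involutions]\label{lem:commute}
Suppose $uw=wu$.
\begin{enumerate}
\item If $a\in X_u\cap X_w$, then $wa\in X_u$ and $ua\sim wa$.
\item If $x=ux$, $y=wy$ and $x\sim y$, then $x\in X_w$ or $y\in X_u$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that $w$ preserves $X_u$ and apply Lemma~\ref{lem:square} to $wa\sim a$. For (2), take an apex of the closed walk $(x,y,wx,uy)$.
\end{proof}

\subsection{The bicycle property}

Let $H=\langle u,w\rangle$, and write $Ha$ for the union of the $H$-translates of $a$. The bound on the exponents of $\Gamma$ enters only through the next lemma.

\begin{lemma}[Orbits spanning a simplex]\label{lem:orbit}
If $a\in X_u\cap X_w$ and $ua\sim wa$, then $Ha$ is a simplex. It is joined to every $b\in X_u\cap X_w$ with $b\sim a$.
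\end{lemma}
\begin{proof}
The element $\rho=uw$ has order $m\le5$, and $a\sim\rho a$. The closed walk $(a,\rho a,\dots,\rho^{m-1}a)$ has an apex, so by symmetry every term is one. Thus $\langle\rho\rangle a$ is a simplex, and so is its image $c=\langle\rho\rangle ua$ under $u$. The sets $c_a$ and $c_{\rho a}=\rho(c_a)$ have the same size, so they are equal by Lemma~\ref{lem:apex}(2). Since $ua\subseteq c_a$, it follows that $c_a=c$. Hence every $\rho^ia$ is joined to $c$, and $Ha=\langle\rho\rangle a\cup c$ is a simplex. Finally, $(Ha)_b$ contains $a$ and is $H$-invariant by Lemma~\ref{lem:square}.
\end{proof}

A \emph{hub} of a simplex $a$ is an $H$-invariant simplex joined to $a$. The following lemma will be used twice, to find hubs and to estimate defects at corners.

\begin{lemma}[Improving a corner]\label{lem:improve}
Let $a\in X_u\cap X_w$, $x\in X_u\setminus X_w$ and $y\in X_w\setminus X_u$ be pairwise joined, and suppose that $a$ has a hub. Then some $b\in X_u\cap X_w$ is joined to $x$ and $y$ and is invariant under $u$ or $w$. If both $ux=x$ and $wy=y$, or if $uw=wu$, then $b$ can be chosen $H$-invariant.
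\end{lemma}
\begin{proof}
\emph{Case 1: $ua\nsim wa$.} Let $b$ be a hub of $a$. By Lemma~\ref{lem:square}, $(b,ua,x,y,wa)$ is a closed walk. Its apex is $b$, $x$ or $y$, so by symmetry we may assume $b\sim x$. The mirror lemma for $w$, applied to $b\sim x\sim y$, gives $b\sim y$.

\emph{Case 2: $ua\sim wa$.} Then $c=Ha$ is a simplex. Its faces $c_x$ and $c_y$ contain $a$ and are invariant under $u$ and $w$, respectively. By Lemma~\ref{lem:apex}(2) and symmetry we may assume $c_y\subseteq c_x$. Then $b=c_y$ satisfies the first assertion.

If $uw=wu$, then $c_x=c$, because $c_x$ is $u$-invariant and contains $a\cup wa$. So under either additional hypothesis, one of $y,c_x\in X_w$ is $w$-invariant. The mirror lemma for $w$, applied to $y\sim x\sim c_x$, gives $y\sim c_x$. Hence $b=c_y=c_x$ is $H$-invariant.
\end{proof}

\begin{prop}[Bicycle property]\label{prop:hub}
Every $a\in X_u\cap X_w$ has a hub.
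\end{prop}
\begin{proof}
By Lemma~\ref{lem:finite} there is an $H$-invariant simplex $\sigma$. We use induction on the height $n$ of $a$ over $\sigma$. If $n=0$, then $\sigma$ is a hub. Otherwise put $x=\pi(a\cup ua)$ and $y=\pi(a\cup wa)$. These are faces of $\pi(a)$ with $ux=x$ and $wy=y$. If $x\in X_w$, then $Hx$ is a hub of $a$ by Lemma~\ref{lem:orbit}. So we may assume $x\notin X_w$ and, likewise, $y\notin X_u$. In particular $x\not\subseteq\sigma$, so $n\ge2$.

The simplex $z=\pi(x\cup y)$ is a face of both $\pi(x)$ and $\pi(y)$, so it lies in $X_u\cap X_w$. By induction it has a hub. Lemma~\ref{lem:improve}, applied to $z,x,y$, yields an $H$-invariant simplex $b\sim x$. The mirror lemma for $w$, applied to $b\sim x\sim a$, gives $b\sim a$.
\end{proof}

\subsection{The triple intersection}

\begin{prop}[Existence of an invariant simplex]\label{prop:triple}
If $X_r\cap X_s\cap X_t\neq\emptyset$, then $\Gamma$ stabilizes a simplex.
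\end{prop}
\begin{proof}
Let $Z$ be the set of simplices $a$ such that $a,ra,sa,ta$ are pairwise joined.

\emph{Claim 1: $Z$ is nonempty.} Let $a\in X_r\cap X_s\cap X_t$. Then $ra\sim sa$ by Lemma~\ref{lem:commute}(1). If $a\notin Z$, we may assume $ra\nsim ta$, as $r$ and $s$ play symmetric roles. Let $p$ and $q$ be hubs of $a$ for $\langle r,t\rangle$ and $\langle s,t\rangle$, respectively. It suffices to show that $p\in X_s$ or $q\in X_r$, since then $p\in Z$ or $q\in Z$. If $p\sim q$, this is Lemma~\ref{lem:commute}(2).

If $p\nsim q$, the apex of $(p,ra,sa,q,ta)$ must be $sa$. So $sa\sim ta$ and $sa\sim p$. By Lemma~\ref{lem:orbit}, both $\langle s,t\rangle a$ and $c=\langle r,s\rangle a$ are simplices. In particular $ta\in X_s$. As $p=rp$ is joined to $a$ and $sa$, it is joined to $c$. Thus $c\sim p\sim ta$, while $c\nsim ta$ because $ra\subseteq c$. The mirror lemma gives $p\in X_s$.

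\emph{Claim 2: $Z$ is $\Gamma$-invariant.} Let $a\in Z$ and let $u$ be a generator. For each generator $w\ne u$, the simplex $\langle u,w\rangle a$ contains $ua$, $u(ua)$ and $w(ua)$. So $ua$ lies in all three invariance sets, and it remains to see that its images under the two generators other than $u$ are joined. For $u=t$ this is Lemma~\ref{lem:commute}(1). For $u=r$, note that $sa\in X_r\cap X_t$ is joined to $a$, hence to $\langle r,t\rangle a$ by Lemma~\ref{lem:orbit}. Applying $r$ shows that $sra=rsa$ is joined to $\langle r,t\rangle a$, which contains $tra$. The case $u=s$ is symmetric.

Now fix $a\in Z$. All its translates lie in all three invariance sets. So $a\sim ga$ implies $a\sim uga$ for each generator $u$, by Lemma~\ref{lem:square}. By induction on word length, $a\sim ga$ for all $g\in\Gamma$. Hence the translates of $a$ are pairwise joined, and their union is an invariant simplex.
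\end{proof}

\begin{remark}\label{rem:compare}
Invariance sets are defined in \cite{KSS}. Lemmas~\ref{lem:square}, \ref{lem:commute}(1) and~\ref{lem:orbit} and Propositions~\ref{prop:hub} and~\ref{prop:triple} are versions of Lemmas~3.2, 3.3, 3.7, Proposition~3.9 and Lemma~4.2 there, in the numbering of the arXiv version. Wilks \cite{Wilks} has analogues of Lemma~\ref{lem:orbit}, Proposition~\ref{prop:hub} and Claim~1, and also makes use of projections. Both papers find hubs by examining the minimal fillings of $8$- and $10$-cycles, which the induction above avoids.
\end{remark}

\section{Construction of a minimal diagram}\label{sec:diagram}

In this section and the next we assume that $X_r\cap X_s\cap X_t=\emptyset$.

\begin{definition}[Diagrams]
Let $\Delta$ be a simplicial disc with exactly three boundary vertices, named $r,s,t$, and at least one inner vertex. Label each inner vertex by a simplex of $X$. Two inner vertices are \emph{compatible} if their labels are joined. An inner vertex is compatible with the boundary vertex $u$ if its label lies in $X_u$. Any two boundary vertices are compatible. We call $\Delta$ a \emph{diagram} if all pairs of adjacent vertices are compatible.
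\end{definition}

In expressions such as $v\sim x$, $v\in X_u$ or $uv$, an inner vertex stands for its label. From now on the words adjacent, neighbor, link and degree refer to $\Delta$.

\begin{lemma}[Existence of diagrams]\label{lem:exist}
There exists a diagram.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:finite} the subcomplexes $X_r,X_s,X_t$ intersect pairwise. Each $X_u$ is connected. Indeed, if $\sigma$ and $a$ are $u$-invariant simplices, then $a,\pi(a),\pi^2(a),\dots$ is a sequence of $u$-invariant simplices, each joined to the next, which ends in a face of $\sigma$.

As $X$ is simply connected, there is therefore a continuous map from a solid triangle to $X$ that sends the three sides into $X_r$, $X_s$ and $X_t$. A simplicial approximation has the same property. Label each vertex of the subdivided triangle by its image. Cone off the three sides with new vertices $r,s,t$. At each corner, add the triangle spanned by that corner and the two cone points adjacent to it.
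\end{proof}

For an inner vertex $v$ adjacent to a boundary vertex $u$, put $\delta_u(v)=1$ if $uv=v$, and $\delta_u(v)=0$ otherwise. The \emph{weight} of $\Delta$ is the sum of all these numbers. A diagram is \emph{minimal} if it has the least possible number of vertices and, subject to this, the largest possible weight. Fix a minimal diagram $\Delta$.

\begin{lemma}[Links]\label{lem:links}
The link of an inner vertex $v$ is a cycle without diagonals, and none of its vertices is compatible with all the others. In particular $\deg v\ge4$.
\end{lemma}
\begin{proof}
A diagonal would form with $v$ a $3$-cycle enclosing at least one vertex. Replacing the enclosed disc by a single triangle would give a smaller diagram.

Suppose that a vertex $x$ of the link is compatible with all the others. Delete $v$ and triangulate the hole by edges from $x$. As the link has no diagonals, the result is a simplicial disc. It still has an inner vertex, since $X_r\cap X_s\cap X_t=\emptyset$ prevents the link from being $(r,s,t)$. So it is a smaller diagram.
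\end{proof}

Let $o(v)\in\{0,1,2\}$ be the number of boundary vertices adjacent to the inner vertex $v$. We call $v$ a \emph{corner} if $o(v)=2$. By Lemma~\ref{lem:links}, the two boundary neighbors of a corner are consecutive in its link.

\section{Defects}\label{sec:defects}

\begin{definition}[Defect]
The \emph{defect} of an inner vertex $v$ is
\[
\defect(v)=6-\deg v-o(v)+\tfrac12\sum\bigl(\delta_u(x)-\delta_u(v)\bigr),
\]
where the sum runs over the triangles $\{v,x,u\}$ of $\Delta$ in which $x$ is an inner vertex and $u$ is a boundary vertex.
\end{definition}

\begin{lemma}[Gauss--Bonnet]\label{lem:GB}
The defects of the inner vertices add up to $0$.
\end{lemma}
\begin{proof}
The contributions of a triangle $\{v,x,u\}$ to $\defect(v)$ and $\defect(x)$ cancel. If there are $N$ inner vertices, then by Euler's formula $3N$ edges do not lie on the boundary. The sum of the numbers $\deg v+o(v)$ counts each of these edges twice, so it equals $6N$.
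\end{proof}

\subsection{Defects away from the corners}

\begin{lemma}[Interior and sides]\label{lem:sides}
If $o(v)\le1$, then $\defect(v)\le0$.
\end{lemma}
\begin{proof}
If $o(v)=0$, the labels on the link form a closed walk, which has no apex by Lemma~\ref{lem:links}. So $\deg v\ge6$, as required.

Let $o(v)=1$, and write the link as $(u,b,\dots,c)$. Then
\[
\defect(v)=5-\deg v-\delta_u(v)+\tfrac12\bigl(\delta_u(b)+\delta_u(c)\bigr),
\]
which is nonpositive if $\deg v\ge6$. By Lemma~\ref{lem:square}, $uv$ is joined to $b$ and $c$. If it is joined to all inner neighbors of $v$, then $\delta_u(v)=1$, since otherwise the new label $v\cup uv$ would increase the weight.

\emph{Case 1: the link is $(u,b,x,c)$.} By Lemma~\ref{lem:links}, $b\nsim c$ and $x\notin X_u$. So $\delta_u(b)=\delta_u(c)=0$ by the mirror lemma. The closed walk $(uv,b,x,c)$ gives $uv\sim x$. Hence $\delta_u(v)=1$ and $\defect(v)=0$.

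\emph{Case 2: the link is $(u,b,x,y,c)$.} It suffices to show $\delta_u(v)=1$. If $b\sim y$, replace the edge $\{v,x\}$ by $\{b,y\}$, which is not yet an edge by Lemma~\ref{lem:links}. This gives a minimal diagram with the same labels in which $v$ has degree $4$, so $\delta_u(v)=1$ by Case~1. The same argument applies if $x\sim c$. If neither holds, the apex of $(uv,b,x,y,c)$ must be $uv$, and again $\delta_u(v)=1$.
\end{proof}

\subsection{Defects at corners}

\begin{lemma}[Corners]\label{lem:corners}
Let $v$ be a corner adjacent to $u$ and $w$. Then $\defect(v)\le0$, and the inequality is strict if $uw=wu$.
\end{lemma}
\begin{proof}
Write the link as $(u,x,\dots,y,w)$. Put $\alpha=\delta_u(x)+\delta_w(y)$ and $\beta=\delta_u(v)+\delta_w(v)$, so that
\[
\defect(v)=4-\deg v+\tfrac12(\alpha-\beta).
\]

\emph{Case 1: $\deg v=4$.} By Lemma~\ref{lem:links}, $x\notin X_w$ and $y\notin X_u$. By Proposition~\ref{prop:hub} we may apply Lemma~\ref{lem:improve} to $v,x,y$, and the simplex it provides is an admissible new label for $v$. As the weight is maximal, we get $\beta\ge1$, and $\beta=2$ if $\alpha=2$. So $\defect(v)\le0$. If $uw=wu$, we get $\beta=2$ in the same way, while $\alpha\le1$ by Lemma~\ref{lem:commute}(2). Then $\defect(v)<0$.

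\emph{Case 2: $\deg v\ge5$.} Here $\defect(v)\le0$ is clear. Suppose that $uw=wu$ and $\defect(v)=0$. Then the link has the form $(u,x,z,y,w)$, and we have $ux=x$, $wy=y$ and $\beta=0$. By Lemmas~\ref{lem:square} and~\ref{lem:commute}(1) there is a closed walk
\[
(uv,\ x,\ z,\ y,\ wv).
\]
The simplex $v\cup uv$ lies in $X_u\cap X_w$ by Lemma~\ref{lem:orbit}. If $uv$ were an apex, this simplex would be an admissible label for $v$ and would increase the weight. So $uv$ is not an apex, and by symmetry neither is $wv$. Moreover $x\nsim y$, since otherwise Lemma~\ref{lem:commute}(2) would make $x$ or $y$ compatible with the whole link. Hence $z$ is the apex.

Now $wv$ is joined to $uv$, $y$ and $z$ but is not an apex, so $x\nsim wv$. As $wv\in X_u$, the mirror lemma applied to $x\sim z\sim wv$ gives $z\in X_u$. By symmetry $z\in X_w$. So $z$ is compatible with the whole link, contrary to Lemma~\ref{lem:links}.
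\end{proof}

\section{Proof of the fixed point theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Suppose that $X_r\cap X_s\cap X_t=\emptyset$, and take a minimal diagram. By Lemmas~\ref{lem:sides} and~\ref{lem:corners} no defect is positive. The third vertex of the triangle on the boundary edge $\{r,s\}$ is a corner, and its defect is negative because $r$ and $s$ commute. This contradicts Lemma~\ref{lem:GB}. So $X_r\cap X_s\cap X_t\ne\emptyset$, and $\Gamma$ stabilizes a simplex by Proposition~\ref{prop:triple}. The barycenter of this simplex is a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonsystolic}]
In a geometric action all simplex stabilizers are finite. The groups $(2,4,5)$ and $(2,5,5)$ are infinite, so by Theorem~\ref{thm:fixed} they have no geometric action on a systolic complex.
\end{proof}

\renewcommand{\refname}{Bibliography}
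\begin{thebibliography}{KSS20}

\bibitem[Che00]{Chepoi}
V.~Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. Appl. Math. \textbf{24} (2000), 125--179.

\bibitem[CO15]{CO}
V.~Chepoi and D.~Osajda, \emph{Dismantlability of weakly systolic complexes and applications}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1247--1272; arXiv:0910.5444.

\bibitem[Hag03]{Haglund}
F.~Haglund, \emph{Complexes simpliciaux hyperboliques de grande dimension}, preprint, 2003.

\bibitem[J\'S06]{JS}
T.~Januszkiewicz and J.~\'Swi\k{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{104} (2006), 1--85.

\bibitem[KSS20]{KSS}
A.~Karrer, P.~Schwer and K.~Struyve, \emph{The triangle groups $(2,4,5)$ and $(2,5,5)$ are not systolic}, Graphs Combin. \textbf{36} (2020); arXiv:1812.08567.

\bibitem[PS16]{PS}
P.~Przytycki and P.~Schwer, \emph{Systolizing buildings}, Groups Geom. Dyn. \textbf{10} (2016), 241--277.

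\bibitem[Wil17]{Wilks}
A.~Wilks, \emph{The $(2,4,5)$ triangle Coxeter group is not systolic}, preprint, 2017; arXiv:1706.08019.

\end{thebibliography}

\end{document}
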